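# Sharp sphere theorems for immersions with small normal curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed hypersurface immersed in the unit ball with principal curvatures less than $3$ in absolute value is diffeomorphic to a sphere. In codimension two the same conclusion holds for normal curvature less than $\sqrt2$. Both constants are optimal, which settles two problems of Gromov. We also prove a connectivity theorem in higher codimension, and find the exact thresholds below which a hypersurface must be embedded or star-shaped.

## 1. Introduction

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, and $f:M\to\mathbb R^N$ is a smooth immersion with second fundamental form $\mathrm{II}$. Its *normal curvature* is
$$\kappa(f)=\max_{|v|=1}|\mathrm{II}(v,v)|.$$
Gromov's invariant $\mathcal C_N(M)$ is the infimum of $\kappa(f)$ over all immersions into the closed unit ball of $\mathbb R^N$. We solve three of his problems.

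1. **Codimension one** [G1, 1.1.H(a)]. The product $S^1\times S^{n-1}$ embeds in the unit ball of $\mathbb R^{n+1}$ with $\kappa=3$. Does it, or any other non-spherical closed $n$-manifold, immerse there with $\kappa<3$?
2. **Codimension two** [G1, §1.1]. Is $\mathcal C_{a+b+2}(S^a\times S^b)=\sqrt2$? Gromov lists this as conjectural, except for $a=b=1$, which he attributes to Petrunin.
3. **Star-shapedness** [G2, 10.B–C]. Hypersurfaces with $\kappa\le1$ in a ball of radius $2+\delta$ are star-shaped for some $\delta>0.01$. In a ball of radius $3-\varepsilon$ they need not be. Do the two ranges meet?

### Previous results

The best general sphere theorem I know assumes $\kappa<2/\sqrt3$ in the unit ball. Petrunin [P2] obtained a homeomorphism with $S^n$, and Chodosh and Li [CL] a diffeomorphism. For orientable three-manifolds, Chow and Wan [CW] raised the constant to $\sqrt{3/2}$.

For particular manifolds, Petrunin [P1] proved $\mathcal C_N(T^n)\ge\sqrt{3n/(n+2)}$. Chodosh and Li proved $\mathcal C_N(S^1\times S^b)=\sqrt{3/2}$ for $b\ge2$ and $N\ge2b+4$. Scalar curvature gives larger bounds for high-dimensional tori in small codimension [G3], but not for general non-spherical manifolds.

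For submanifolds of the *boundary sphere*, the analogue of Problem 2 is known [Ge, G1]. For embedded submanifolds of that sphere, the connectivity in Theorem B below follows from Guijarro and Wilhelm [GW].

Finally, Qiu [Q] showed that an embedded sphere with $\kappa\le1$ in an open ball of radius $2$ in $\mathbb R^3$ encloses a unit ball.

### New results

In the three theorems, **assume that $\kappa(f)\le1$ and that $f(M)$ lies in a closed ball of radius $R$.**

**Theorem A.** *Let $N=n+1$.*

1. *If $R<3$, then $M$ is diffeomorphic to $S^n$.*
2. *If $R<1+\sqrt3$, then $f$ is an embedding.*
3. *If $R<1+\sqrt2$, then $f$ is star-shaped: radial projection from some point is a diffeomorphism $M\to S^n$.*

*All three constants are optimal for every $n\ge2$. Moreover, if $R<3$ and $f$ is an embedding, then $f(M)$ encloses an open unit ball.*

**Theorem B.** *Let $n+2\le N\le2n$ and $R<\sqrt2$. Then $f$ is an embedding and $M$ is $(2n-N+1)$-connected. In particular, $M$ is a homotopy sphere if $N\le\lceil3n/2\rceil+1$.*

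**Theorem C.** *Let $N=n+2$ and $R<\sqrt2$. Then $M$ is diffeomorphic to $S^n$, and $f(M)$ is smoothly unknotted.*

**Corollary.** *For $1\le a\le b$,*
$$\mathcal C_N(S^a\times S^b)=\begin{cases}3,&N=a+b+1,\\ \sqrt2,&a+b+2\le N\le a+2b+1.\end{cases}$$

The lower bounds follow from Theorems A and B, because $S^a\times S^b$ is not $a$-connected. They are attained, after scaling, by the tube in §3.4 and by the product of two unit spheres.

The dimension range for homotopy spheres in Theorem B is optimal when $n=2,4,8,16$. Indeed, the Veronese projective planes have $N=3n/2+2$ and $\kappa R=2/\sqrt3$ [P2]. We do not classify the equality cases, and we do not claim that $3$ is optimal for enclosing a unit ball.

### The method

Parts of our argument resemble the idea behind the Ahlfors–Weill extension of Chuaqui, Duren and Osgood [CDO]. To each *pole* $q$ in space they attach a weighted distance from $q$, viewed as a function on a minimal disk. A curvature bound makes all these functions convex, so each has at most one critical point. The poles for which a given point is critical form a circle, and these circles fibre space.

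On a closed manifold, convexity is available only on sublevel sets. In §4 we restrict the poles to a sphere and consider them in antipodal pairs. The resulting bundle of poles controls the complement of the diagonal in $M\times M$. In codimension two its fibres are circular arcs, and they sweep out a region that unknots $M$. For hypersurfaces we first prove a one-sided estimate, which then yields a family of functions with a unique minimum for each pole.

## 2. Two lemmas

All hypotheses on $R$ are strict. After a translation and a slight dilation, we may therefore assume
$$\kappa=\kappa(f)<1,\qquad |f|\le R.$$
Give $M$ the induced metric. For $q\in\mathbb R^N$ put $U_q=|f-q|^2$. Then $\nabla U_q=2(f-q)^\top$ and
$$\tfrac12\operatorname{Hess}U_q(v,v)=|v|^2+\langle f-q,\mathrm{II}(v,v)\rangle\ge(1-\kappa|f-q|)\,|v|^2.\tag{2.1}$$

**Lemma 1.** *On $\{(p,q):|f(p)-q|<1/\kappa\}$ there is a continuous homotopy $m_t(p,q)\in M$, $0\le t\le1$, with the following properties:*

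- *$m_0(p,q)=p$ and $U_q(m_t(p,q))\le U_q(p)$;*
- *$m(p,q):=m_1(p,q)$ is a nondegenerate local minimum of $U_q$;*
- *$m(p,q)=p$ if $p$ is a critical point of $U_q$.*

*Proof.* Follow the downward gradient flow of $U_q$ from $p$. It accumulates at a critical point, which by (2.1) is a nondegenerate minimum. Hence it converges to that point. Such a minimum varies smoothly with $q$, and attracts a neighbourhood uniformly for nearby $q$. The flow therefore extends continuously to time $\infty$. Reparametrize $[0,\infty]$ by $[0,1]$. ∎

For the pole at the origin, write
$$u=|f|^2,\qquad X=f^\top=\tfrac12\nabla u,\qquad h=|f^\perp|.$$

**Lemma 2.** *Everywhere on $M$,*
$$u-2h+1\le(R-1)^2.\tag{2.2}$$

For $R<2$ this is Petrunin's angle estimate [P1], in the form given in [CL]. The following proof works for all $R$.

*Proof.* Along a flow line of $X$ we have $\dot u=2|X|^2$ and $\nabla^\perp_Xf^\perp=-\mathrm{II}(X,X)$. Thus $h$ is Lipschitz, with $|\dot h|\le\kappa|X|^2$ almost everywhere. So $u-2h$ strictly increases along every nonconstant flow line.

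Let $p$ maximize $u-2h$. Then $X(p)=0$, so $|f(p)|=h(p)$. If $h(p)\le1$, then $p$ is a nondegenerate minimum of $u$ by (2.1). A nonconstant flow line then emanates from $p$, contradicting maximality. Hence $1<h(p)\le R$, and at $p$ we have $u-2h+1=(h-1)^2\le(R-1)^2$. ∎

## 3. Proof of Theorem A

Let $N=n+1$ and $R<3$. Inequality (2.2) says that at each point one of the two unit normals satisfies $|f-\nu|\le R-1$. The main step is to make this choice globally.

### 3.1. The one-sided estimate

**Proposition 3.** *There is a smooth unit normal field $\nu$ with $|f-\nu|\le R-1$ on $M$.*

*Proof.* First suppose that a unit normal field $\nu$ exists. Put
$$s=\langle f,\nu\rangle,\qquad w_\pm=|f\pm\nu|^2=u\pm2s+1.$$
Along the flow of $X$ we have $|\dot s|\le\kappa|X|^2$, so both $w_+$ and $w_-$ are nondecreasing. By (2.2),
$$\min(w_+,w_-)<4.\tag{3.1}$$

Let $Z$ be the set of zeros of $X$ at which $|f|\le1$. It is compact and consists of nondegenerate minima of $u$, so it is finite. Since $n\ge2$, the set $M\setminus Z$ is connected.

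The forward orbit of a point $p\notin Z$ accumulates at a zero of $X$. This zero is not in $Z$, because $u$ is nondecreasing along the orbit. At this zero $f=s_\infty\nu$ with $1<|s_\infty|\le R$. By monotonicity, along the orbit
$$w_\pm\nearrow(s_\infty\pm1)^2.$$
Thus one of $w_+,w_-$ eventually exceeds $4$. By (3.1) and monotonicity, only one does.

Let $M_\pm$ be the set of points of $M\setminus Z$ whose forward orbit enters $\{w_\pm>4\}$. These two sets are open and disjoint, and they cover $M\setminus Z$. After changing the sign of $\nu$ if necessary, $M_+=M\setminus Z$. Every orbit in $M\setminus Z$ then has $s_\infty>1$, and therefore
$$w_-(p)\le(s_\infty-1)^2\le(R-1)^2.$$
By continuity this also holds on $Z$.

If no unit normal field existed, we could apply this argument to the connected double cover of unit normals. Both unit normals at every point would then satisfy $|f-\nu|<2$. This fails at a maximum of $|f|$, where $f$ is normal and $|f|>1$ by (2.1). ∎

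### 3.2. The sphere theorem

Put $g=f-\nu$ and $F=f+\nu$. Move the origin to the centre of the smallest closed ball containing $g(M)$. Let $\rho\le R-1<2$ be its radius, and put $\lambda=\sqrt{4-\rho^2}>0$. Expanding $|F-2\nu|^2\le\rho^2$ gives
$$4\langle F,\nu\rangle\ge|F|^2+\lambda^2,\tag{3.2}$$
with equality where $|g|=\rho$.

The symmetric operator $A=d\nu$ has norm less than $1$. Since $dF=I+A$, the map $F$ is an immersion with normal $\nu$. By (3.2) it avoids the origin and is transverse to the rays from the origin. Hence
$$F/|F|:M\to S^n$$
is a local diffeomorphism. As $M$ is closed and $n\ge2$, it is a diffeomorphism. This proves (1).

### 3.3. Embeddedness, star-shapedness and the unit ball

Define
$$r=\frac{|F|^2+\lambda^2}{2\langle F,\nu\rangle},\qquad c=F-r\nu=f+(1-r)\nu.$$
Direct expansion gives
$$|c|^2=r^2-\lambda^2,\qquad 2\langle F,c\rangle=|F|^2-\lambda^2.\tag{3.3}$$
By (3.2) and (3.3), $\lambda\le r\le2$. The next lemma is a form of Hadamard's argument for convex hypersurfaces.

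**Lemma 4.** *If $p\ne p'$, then $|F(p)-c(p')|>r(p')$.*

*Proof.* Differentiate the second identity in (3.3). Since $F-c$ is normal, we get $\langle F,dc\rangle=0$. Since $|1-r|\le1$, for $v\ne0$ we also have
$$\langle dF(v),dc(v)\rangle=\langle(I+A)v,(I+(1-r)A)v\rangle>0.\tag{3.4}$$
So $dc$ is injective, and its image is the hyperplane orthogonal to $F$.

For a pole $q\ne0$ consider the function
$$P_q=|q-c|^2-r^2=|q|^2-\lambda^2-2\langle q,c\rangle.$$
Its critical points are the points where $F/|F|=\pm q/|q|$. There are exactly two, so they are its unique minimum and its unique maximum.

Take $q=F(p)$. Then $p$ is critical and $P_q(p)=0$. Differentiating $\langle F,dc\rangle=0$ shows that the Hessian of $P_q$ at $p$ is $2\langle dF,dc\rangle$. This is positive definite by (3.4). So $p$ is the unique minimum, and $P_q(p')>0$. ∎

*Proof of (2).* If $R<1+\sqrt3$, then $r\ge\lambda>1$. If $f(p)=f(p')$, then
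$$|F(p)-c(p')|\le|F(p)-f(p)|+|f(p')-c(p')|=1+(r(p')-1)=r(p').$$
Lemma 4 gives $p=p'$.

*Proof of (3).* Call $y\in g(M)$ a *contact point* if $|y|=\rho$. At the corresponding point of $M$ we have $r=2$ and $c=y$. Lemma 4 therefore gives
$$|F-y|\ge2\quad\text{on }M.\tag{3.5}$$
The centre of a smallest enclosing ball is a convex combination of contact points, say $0=\sum t_jy_j$. Hence
$$4\le\sum t_j|F-y_j|^2=|F|^2+\rho^2,$$
that is, $|F|\ge\lambda$. Now (3.2) gives
$$\langle f,\nu\rangle=\langle F,\nu\rangle-1\ge\lambda^2/2-1=1-\rho^2/2.$$
If $R<1+\sqrt2$, this is positive. Then $f/|f|$ is a local diffeomorphism, hence a diffeomorphism.

*The unit ball.* Fix a contact point $y$. The open ball $B(y,2)$ contains $0$ and misses $F(M)$. So $F$ has winding number $\pm1$ about $y$, as it does about $0$. By (3.5),
$$|f+t\nu-y|\ge1+t\qquad(0\le t\le1).$$
Thus $f$ also has winding number $\pm1$ about $y$, and $f(M)$ misses $B(y,1)$. If $f$ is an embedding, it encloses this ball. To undo the dilation made in §2, let its factor tend to $1$ and take a convergent subsequence of centres.

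### 3.4. Sharpness

For $1\le a\le n-1$, take the tube of radius $1$ about a round $a$-sphere of radius $2$ in $\mathbb R^{n+1}$. It is diffeomorphic to $S^a\times S^{n-a}$ and lies in a ball of radius $3$. Its principal curvatures are $1$ and $t/(2+t)$ with $|t|\le1$, so $\kappa=1$. Thus (1) is sharp.

For (2) and (3), fix $\rho\in(\sqrt2,2)$ and put $\lambda=\sqrt{4-\rho^2}$. In the plane, the unit circles about $z_1=(0,\lambda)$ and $z_2=(\rho,0)$ touch at $(z_1+z_2)/2$. Start at $(0,\lambda-1)$ and follow the first circle counterclockwise to the point of tangency. Then follow the second circle clockwise to $(\rho+1,0)$.

Reflect this curve in the horizontal axis, and rotate the result about the vertical axis in $\mathbb R^{n+1}$. We obtain a centrally symmetric $C^{1,1}$ immersed sphere in the ball of radius $1+\rho$.

The first arc generates a piece of a unit sphere. On the second, the principal curvatures are $1$ and $t/(\rho+t)$ with $-\rho/2\le t\le1$. So $\kappa\le1$. Mollifying the profile symmetrically near the junctions gives smooth, $C^1$-close immersions with $\kappa\le1+\varepsilon$.

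We have $\langle f,\nu\rangle=1-\rho^2/2<0$ at the junction, and $\langle f,\nu\rangle>0$ on the equator. For any $y$, the average of $\langle f-y,\nu\rangle$ over a centrally symmetric pair of points is $\langle f,\nu\rangle$. So $\langle f-y,\nu\rangle$ takes both signs, and $f$ is not star-shaped about $y$.

If $\rho>\sqrt3$, then $\lambda<1$. The first arc then crosses its mirror image transversally, so $f$ is not an embedding.

Both failures survive the smoothing. Rescale to $\kappa\le1$, let $\varepsilon\to0$, and let $\rho$ decrease to $\sqrt2$ or to $\sqrt3$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Return to the normalization of §2, with $R<\sqrt2$ and $n+2\le N\le2n$. Lemma 2 gives $2h\ge u+R(2-R)$. Multiplying by $R$ and using $u\le R^2$, we obtain
$$h>0,\qquad u\le Rh.\tag{4.1}$$
Put $\hat f=f/|f|$ and $\eta=f^\perp/h$.

### 4.1. The bundle of poles

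Let $\mathbb S$ be the unit sphere of $\mathbb R^N$. For $p\in M$ define
$$D_p=\{q\in\mathbb S:U_q(p)<1\},\qquad C_p=\{q\in\mathbb S:dU_q(p)=0\}.$$
The set $D_p$ is the open spherical cap with centre $\hat f(p)$ and angular radius
$$\alpha(p)=\arccos(|f(p)|/2),\qquad \pi/4<\arccos(R/2)\le\alpha(p)<\pi/2.\tag{4.2}$$

The points of $C_p$ are the vectors $X+\xi$, where $\xi$ is normal at $p$ and $|\xi|^2=1-|X|^2$. Such a point lies in $D_p$ exactly when
$$\langle\xi,\eta\rangle>\tau:=\frac{h^2-|X|^2}{2h}.$$
By (4.1), we can define $\beta>0$ by
$$\beta^2=1-|X|^2-\tau^2=1-\frac{u^2}{4h^2}\ge1-\frac{R^2}4>\frac12.\tag{4.3}$$
Thus $C_p$ is a sphere of dimension $N-n-1\ge1$ and radius greater than $|\tau|$. It follows that $C_p\cap D_p$ is an open cap, diffeomorphic to $\mathbb R^{N-n-1}$. Set
$$W=\{(p,q):q\in C_p\cap D_p\},\qquad\Phi(p,q)=q.$$
By (2.1) and the implicit function theorem, $\Phi:W\to\mathbb S$ is a local diffeomorphism.

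### 4.2. Pairs with antipodal poles

Consider the open set
$$\Omega=\{(p,p')\in M\times M:D_p\cap(-D_{p'})\ne\emptyset\}.$$

**Lemma 5.** *Every covering space $\tilde\Omega$ of $\Omega$ satisfies $H_j(\tilde\Omega)=0$ for $j\ge N-1$, with coefficients in any field.*

*Proof.* Let
$$Q=\{(p,p',q):(p,q)\in W,\ (p',-q)\in W\}.$$
The map $Q\to W$, $(p,p',q)\mapsto(p,q)$, is a local diffeomorphism. So $Q$ is an $(N-1)$-manifold.

A compact component of $Q$ would have a nonempty, compact, open image in $W$. This image would meet some fibre $C_p\cap D_p\cong\mathbb R^{N-n-1}$ in a nonempty compact open set, which is impossible. Hence no covering space of $Q$ has a compact component. All such covering spaces therefore have zero homology in degrees at least $N-1$.

The cones over the caps are convex. A partition of unity, followed by normalization, thus gives a continuous choice
$$q=q(p,p')\in D_p\cap(-D_{p'})\qquad\text{on }\Omega.$$
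By Lemma 1, the homotopy
$$(p,p')\mapsto\big(m_t(p,q),\,m_t(p',-q)\big)$$
stays in $\Omega$, because $q$ remains in both caps. It joins the identity to a map that factors as $\Omega\to Q\to\Omega$, where the second arrow forgets $q$.

Lift this homotopy to $\tilde\Omega$, starting at the identity. Its final map factors through the pullback of $\tilde\Omega$ to $Q$. So the identity of $H_j(\tilde\Omega)$ is zero for $j\ge N-1$. ∎

### 4.3. The remaining pairs

Let $K=(M\times M)\setminus\Omega$. This compact set contains the diagonal $\Delta$. For $(p,p')\in K$, disjointness of the two caps and (4.2) give
$$\angle(f(p),f(p'))\le\pi-\alpha(p)-\alpha(p')<\pi/2.$$
Therefore $|f(p)-f(p')|^2\le2R^2<4$ on $K$.

Write $z=(f(p)+f(p'))/2$, and define
$$V=\{(p,p'):|f(p)-f(p')|<2,\ \ m(p,z)=m(p',z)\}.$$
This set has three properties.

- It is open. Indeed, $m$ is continuous, and a nondegenerate critical point has a unique nearby continuation when the pole moves.
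- The set $K\cap V$ is compact, by continuity of $m$, and it contains $\Delta$.
- The inclusion $V\to M\times M$ is homotopic to a map into $\Delta$, through $(m_t(p,z),m_t(p',z))$.

### 4.4. Simple connectivity and injectivity

Let $Y\to M\times M$ be the connected covering associated with the diagonal subgroup of $\pi_1(M)\times\pi_1(M)$. Its number of sheets is the cardinality of $\pi_1(M)$. Let $\tilde K$ and $\tilde\Omega$ be the preimages of $K$ and $\Omega$.

The diagonal lifts to $Y$. By homotopy lifting, the covering has a section $\iota$ over $V$. The set $\iota(K\cap V)$ is nonempty, compact, and open in $\tilde K$.

Use compactly supported Alexander–Spanier cohomology with $\mathbb Z_2$ coefficients. There is an exact sequence
$$H^0_c(Y)\to H^0_c(\tilde K)\to H^1_c(\tilde\Omega).$$
By Poincaré duality the last group is $H_{2n-1}(\tilde\Omega)$. It vanishes by Lemma 5, since $N\le2n$.

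So the indicator function of $\iota(K\cap V)$ in $\tilde K$ extends to a locally constant function on the connected space $Y$. It follows that
$$\iota(K\cap V)=\tilde K.$$
Thus $K\subset V$ and the covering has one sheet. In particular, $M$ is simply connected.

If $f(p)=f(p')$, then $D_p=D_{p'}$, so $(p,p')\in K\subset V$. Both points are critical for $U_z$. Hence $p=m(p,z)=m(p',z)=p'$, and $f$ is an embedding.

### 4.5. Higher connectivity

The manifold $M$ is now known to be orientable. Take coefficients in any field. Let $1\le i\le2n-N+1$ and $\omega\in H^i(M)$.

The two projections $V\to M$ are homotopic. So the class $\omega\times1-1\times\omega\in H^i(M\times M)$ vanishes on $V$, and hence on $K$. It therefore comes from
$$H^i_c(\Omega)\cong H_{2n-i}(\Omega),$$
which is zero by Lemma 5. Restricting to $M\times\{p'\}$ gives $\omega=0$.

Since the field was arbitrary, $H_i(M;\mathbb Z)=0$ for $1\le i\le2n-N+1$. The Hurewicz theorem gives the stated connectivity.

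If $N\le\lceil3n/2\rceil+1$, then $M$ is $\lfloor n/2\rfloor$-connected. By Poincaré duality it is a homotopy sphere. ∎

## 5. Proof of Theorem C

Let $N=n+2$. We will find two convex hypersurfaces in $W$, one on each side of a copy of $M$. As in [Ge], the convexity comes from spherical distances greater than $\pi/2$.

By Theorem B, $M$ is simply connected, so there is a unit normal field $\mu\perp\eta$. Each $C_p$ is a circle, and the arc $C_p\cap D_p$ has endpoints
$$q_\pm(p)=X+\tau\eta\pm\beta\mu.$$
Put $\delta=1-R^2/2>0$ and $\ell=2\arccos(R/2)\in(\pi/2,\pi)$, so that $\cos\ell=-\delta$. By (4.3),
$$\langle q_+(p),q_-(p)\rangle=1-2\beta^2\le-\delta.\tag{5.1}$$

Adding the endpoints to $W$ gives a compact manifold $\overline W\cong M\times[-1,1]$, with boundary components $\partial_\pm$. Since $\kappa<1$, the differential of $\Phi$ remains invertible at the boundary. Give $\overline W$ the pulled-back spherical metric. Let $d_\pm$ be the distance to $\partial_\pm$, and let $d=\min(d_+,d_-)$.

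### Step 1. Two collars

The map $L_p(q)=(m(p,q),q)$ is a continuous section of $\Phi$ over $\overline{D_p}$. It sends $D_p$ into $W$, and it sends $q_\pm(p)$ to $(p,q_\pm(p))$. Put $\sigma(p)=L_p(\hat f(p))$.

By uniqueness of lifts, a path from $\sigma(p)$ of length less than $\alpha(p)$ stays in $L_p(D_p)$. On the other hand, the radii from $q_\pm(p)$ to $\hat f(p)$ lift to geodesics
$$\gamma_p^\pm:[0,\alpha(p)]\to\overline W$$
ending at $\sigma(p)$. Both therefore realize $d(\sigma(p))=\alpha(p)$.

So the $\gamma_p^\pm$ are precisely the inward normal geodesics of the boundary. Each stops minimizing $d$ at $\sigma(p)$, where it meets the other. Thus $\sigma(M)$ is the cut locus of the boundary.

The point $\sigma(p)$ determines $\hat f(p)$ and $\alpha(p)$, hence $f(p)$, hence $p$. Since $h>0$, the map $\hat f=\Phi\circ\sigma$ is an immersion into $\mathbb S$, with normal $\mu$. So $\sigma$ is an embedding. Since $\langle q_\pm,\mu\rangle=\pm\beta$, the two geodesics reach $\sigma(M)$ transversally from opposite sides.

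Consequently $\sigma(M)$ divides $\overline W$ into two closed collars $W_\pm$, parametrized diffeomorphically by
$$(p,t)\mapsto\gamma_p^\pm(t\alpha(p)),\qquad(p,t)\in M\times[0,1].$$
On $W_\pm$ we have $d=d_\pm$, and this function is smooth there. Every path from $\partial_+$ to $\partial_-$ crosses $\sigma(M)$, so it has length at least $\ell$.

### Step 2. Convexity and transversality

Define
$$\psi=\cos\min(d_+,\ell)\ \text{ on }\overline W,\qquad\phi=\cos d_-\ \text{ on }W_-.$$
The open set $G=\{-\delta<\psi<0\}$ lies in the interior of $W_-$.

Suppose a shortest geodesic from $\partial_\pm$ to an interior point $w$ has length less than $\pi$, and meets the boundary only at its foot $(p,q_\pm(p))$. Nearby great arcs from $q_\pm(p)$ also lift to $\overline W$. Hence
$$\cos d_\pm\ge\langle\Phi,q_\pm(p)\rangle\quad\text{near }w,\text{ with equality at }w.\tag{5.2}$$
This has two consequences.

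- On $W_-$ we have $\operatorname{Hess}\phi+\phi I\ge0$, since restrictions of linear functions to $\mathbb S$ satisfy this with equality. Also, $\phi$ agrees to first order with $\langle\Phi,q_-(p)\rangle$ along $\gamma_p^-$, including its endpoint $\sigma(p)$.
- On $G$, in charts given by $\Phi$, the degree-one homogeneous extension of $\psi$ has a local linear support from below at every point. It is therefore locally convex.

We claim that, wherever the Lipschitz function $\psi$ is differentiable in $G$,
$$\langle\nabla\psi,\nabla\phi\rangle\le-(\delta+\psi)<0.\tag{5.3}$$

Let $\gamma:[0,t_1]\to\overline W$ be a unit-speed shortest path from $\partial_+$ to such a point $w$. Since $\pi/2<t_1<\ell$, it avoids $\partial_-$ and is a geodesic extending some $\gamma_p^+$. For $t>\alpha(p)$ we have $d(\gamma(t))<t=d_+(\gamma(t))$. So $\gamma(t)\in W_-$ for these $t$.

On $[\alpha(p),t_1]$ put $y=\phi\circ\gamma$ and $J=y'\sin t-y\cos t$. Then
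$$J'=(y''+y)\sin t\ge0.$$
At $t=\alpha(p)$, the function $y$ agrees to first order with $y_0(t)=\langle\Phi(\gamma(t)),q_-(p)\rangle$. Since $y_0''+y_0=0$, the corresponding expression $J$ for $y_0$ is constant. Its value is $-y_0(0)$, which is at least $\delta$ by (5.1). Hence $J(t_1)\ge\delta$.

As $0<y\le1$ and $\cos t_1=\psi(w)<0$, we conclude that
$$y'(t_1)\sin t_1\ge\delta+\psi(w).$$
Since $\nabla\psi(w)=-\sin t_1\,\gamma'(t_1)$, this proves (5.3).

### Step 3. Smoothing

The set $E=\{-3\delta/4\le\psi\le-\delta/4\}$ is a compact subset of $G$. Rotations of $\mathbb S$ close to the identity lift to local isometries on a neighbourhood of $E$.

Average $\psi$ over these rotations, using a smooth probability density concentrated near the identity. Since rotations act transitively, the average $\tilde\psi$ is smooth near $E$. Averaging preserves convexity of the homogeneous extension. If the density is sufficiently concentrated, then (5.3), the Lipschitz bound on $\psi$ and the continuity of $\nabla\phi$ preserve transversality too. Thus
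$$\operatorname{Hess}\tilde\psi+\tilde\psi I\ge0,\qquad\langle\nabla\tilde\psi,\nabla\phi\rangle<0\qquad\text{on }E.\tag{5.4}$$
Using a cutoff away from $E$, extend $\tilde\psi$ continuously to $\overline W$ with $|\tilde\psi-\psi|<\delta/4$.

Let $\Sigma_-=\{\tilde\psi=-\delta/2\}$, which is contained in $E$. Traverse $\gamma_p^-$ from $\sigma(p)$ to $\partial_-$, that is, in the direction of $\nabla\phi$. The function $\tilde\psi$ starts above $-\delta/2$ and ends below it. By (5.4) every crossing of this level is strictly downward, so there is exactly one.

Hence $\Sigma_-$ is a smooth graph over $M$ in the collar $W_-$. On it, $\operatorname{Hess}\tilde\psi\ge(\delta/2)I$. So $\Sigma_-$ has definite second fundamental form, and its convex side faces $\partial_-$. Exchanging signs gives a similar graph $\Sigma_+\subset W_+$.

### Step 4. Conclusion

We use the theorem of do Carmo and Warner [dCW]: *a closed connected hypersurface immersed in $S^{n+1}$, $n\ge2$, with definite second fundamental form is embedded, is diffeomorphic to $S^n$, and bounds a convex body in an open hemisphere.*

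It gives $M\cong\Sigma_-\cong S^n$.

Now take the region of $\overline W$ between $\Sigma_-$ and $\Sigma_+$, and attach to it the two convex bodies bounded by $\Phi(\Sigma_\pm)$. The region lies on the non-convex side of each hypersurface. So $\Phi$ extends to a local homeomorphism from the resulting closed connected manifold to $S^{n+1}$. This map is a covering, hence injective. In particular, $\Phi$ embeds the region between $\Sigma_-$ and $\Sigma_+$.

Sliding along the geodesics $\gamma_p^-$ now gives an isotopy of embeddings from $\hat f(M)$ to $\Phi(\Sigma_-)$. This convex hypersurface is isotopic to a round sphere, radially from an interior point of its convex body. Finally, the embeddings $|f|^t\hat f$, $0\le t\le1$, join $\hat f$ to $f$. By isotopy extension, $f(M)$ is smoothly unknotted. ∎
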